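# One sample suffices: optimal parameter choice for every convex regularizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the choice of $\lambda$ in $\min_x \frac12\|Ax-y\|^2+\lambda J(x)$ for an arbitrary linear operator $A$, convex function $J$ and signal. The benchmark is the actual prediction error of the best $\lambda>0$ on the observed data. For Gaussian noise of unknown covariance, one training pair suffices to match this benchmark up to a factor arbitrarily close to one and an additive term of order $\sigma^2\log d$. Here $\sigma^2$ is the largest directional variance of the noise and $d$ is its effective dimension. For white noise, neither training data nor the noise level is needed, provided the best error is small compared with the noise energy. For non-Gaussian noise with concentration, one pair gives a constant factor. Analogous inequalities hold for a Bregman reconstruction error. We show that the logarithm, a smallness condition and a non-Gaussian constant larger than one are all necessary, and that minimizing SURE or GCV can fail completely.

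## 1. The problem and previous results

Let $H$ be a real separable Hilbert space, $\mathcal X$ a real vector space, $A:\mathcal X\to H$ linear, and $J:\mathcal X\to\mathbb R\cup\{+\infty\}$ proper and convex. We observe $y=\mu+\xi$, where $\mu\in H$ is unknown and $\xi$ is noise. Let
$$x_\lambda\in\operatorname*{argmin}_x\ \tfrac12\|Ax-y\|^2+\lambda J(x),\qquad \lambda\in\Lambda .$$
Here $\Lambda\subseteq(0,\infty)$ is any nonempty set on which minimizers exist. It may be the whole half-line, and it may depend on the data. The prediction error and its best value are
$$\ell(\lambda)=\|Ax_\lambda-\mu\|^2,\qquad \ell_*=\inf_{\lambda\in\Lambda}\ell(\lambda).$$

When $\mu=Ax^\dagger$ with $J(x^\dagger)<\infty$, we also consider the reconstruction error $\mathcal E(\lambda)=D(\lambda)+\ell(\lambda)/\lambda$, where
$$D(\lambda)=J(x^\dagger)-J(x_\lambda)-\lambda^{-1}\langle y-Ax_\lambda,\,Ax^\dagger-Ax_\lambda\rangle\ \ge 0$$
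is the Bregman divergence between $x^\dagger$ and $x_\lambda$. The standard error analysis of variational regularization bounds a combination of this kind; see the proof of [1, Theorem 4]. If $J$ is $m$-strongly convex, then $\|x_\lambda-x^\dagger\|^2\le 2\mathcal E(\lambda)/m$.

Can a data-driven $\lambda$ do as well as the best one? The previous answers are as follows.

**Supervised learning.** Chirinos-Rodríguez, De Vito, Molinari, Rosasco and Villa [1] minimize the empirical risk of $n$ training pairs over a grid of $N$ parameters. They obtain risk $O(U_*+n^{-1}\log N)$, where $U_*$ is an a priori upper bound derived from a source condition. Matching $U_*$ through this bound requires $n\gtrsim1/U_*$, which diverges as the noise vanishes. They propose instance-dependent parameter choice as a further problem.

**Linear methods.** Here the theory is essentially complete. Li [2] proved asymptotic optimality of Mallows' criterion for ridge regression, and of generalized cross-validation (GCV) under an eigenvalue condition. For ordered linear smoothers with best risk $R_*$, Kneip [3] obtained risk $R_*+C\sigma\sqrt{R_*}+C\sigma^2$. Bellec and Yang [4] obtained $R_*+C\sigma^2$ by aggregation. Unknown noise levels are treated in [5, 6].

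**Nonlinear methods.**

- Bellec and Zhang [7] analyze Stein's unbiased risk estimate (SURE) for selection among $M$ Lipschitz estimators in $\mathbb R^d$, with known $\sigma$. Without information on the Jacobians, their remainder has order $\sigma^2\sqrt{d\log M}$, which can be far larger than $\ell_*$. SURE selection over regular parametric classes is studied in [8].
- Chaudhuri and Chatterjee [9] construct cross-validated versions of four specific estimators. These attain the known rates up to logarithmic factors.
- Guarantees for the cross-validated Lasso under random designs appear in [10, 11].
- Noise-level-free rules for general $J$ are analyzed under source conditions or conditions on the noise in [12, 13].
- The coupled bootstrap [14] and wild refitting [15] estimate or bound the risk of a given estimator.

To my knowledge, no rule was known to come within a constant factor of $\ell_*$, up to a logarithmic remainder, for general $J$. This includes the case of white noise of known level.

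## 2. Results

We assume that $\xi$ is centered, that $\mathbb E\|\xi\|^2<\infty$, and that for some $\sigma>0$ every convex 1-Lipschitz function $F:H\to\mathbb R$ satisfies
$$\mathbb P\big(|F(\xi)-\mathbb EF(\xi)|>\sigma\sqrt{2\nu}\big)\le2e^{-\nu}\qquad(\nu>0).\tag{C}$$
Put $d=\max\{1,\mathbb E\|\xi\|^2/\sigma^2\}$.

For Gaussian noise with covariance $\Sigma$ we take $\sigma^2=\|\Sigma\|_{\rm op}$, and then (C) holds for all 1-Lipschitz $F$. For white noise, $d$ is the dimension of the data. By Talagrand's inequality, (C) also holds for independent centered coordinates in $[-a,a]$, with $\sigma$ an absolute multiple of $a$. See [16] for both facts. The letters $C,C_0,C_1,\varepsilon_0$ denote positive absolute constants, and $C$ may change between occurrences.

A training pair $(y_1,x_1)$ with the same noise law provides an independent copy $w=y_1-Ax_1$ of $\xi$. We use nothing else from the pair. In particular, $x_1$ need not resemble $x^\dagger$.

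### The rules

Let $I$ be the interval of real $t$ for which $\{J\le t\}\ne\emptyset$. For $t\in I$, let $K_t$ be the closure of $A\{J\le t\}$, and let $P_t$ be the metric projection onto $K_t$. The sets $K_t$ are convex and increase with $t$. Since $x_\lambda$ minimizes the residual on its own sublevel set,
$$Ax_\lambda=P_{t(\lambda)}y,\qquad t(\lambda):=J(x_\lambda).$$
Define the error $r_t=\|P_ty-\mu\|$ and the *optimism* $\omega_t=\langle\xi,P_ty-\mu\rangle$. Expanding the definitions gives
$$\ell(\lambda)=\|y-Ax_\lambda\|^2+2\omega_{t(\lambda)}-\|\xi\|^2,\qquad
\mathcal E(\lambda)=\frac{\omega_{t(\lambda)}}{\lambda}-J(x_\lambda)+J(x^\dagger).\tag{1}$$
In both identities, the optimism is the only unknown term that depends on $\lambda$. Given estimates $\hat\omega_t$ and a number $b>0$, we therefore set
$$\hat\lambda\in\operatorname*{argmin}_{\lambda\in\Lambda}\big\{\|y-Ax_\lambda\|^2+2\hat\omega_{t(\lambda)}\big\},\qquad
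\tilde\lambda\in\operatorname*{argmin}_{\lambda\in\Lambda}\Big\{\frac{\hat\omega_{t(\lambda)}+b}{\lambda}-J(x_\lambda)\Big\}.$$
Approximate minimizers may be used. They add at most twice the optimization tolerance to the bounds.

### One training pair

**Theorem 1.** Let $\xi$ be Gaussian with unknown covariance. Let $0<\varepsilon\le\varepsilon_0$ and $0<\eta<1$, and define
$$\hat\omega_t=\sqrt{1+1/\varepsilon}\;\big\langle w,\ P_t(y+\sqrt\varepsilon\,w)-P_ty\big\rangle .\tag{2}$$
Put $L=\log\frac{ed}{\varepsilon\eta}$ and $R=C_0\sigma^2L/\varepsilon^2$. For every $A$, $J$ and $\mu$, with probability at least $1-\eta$,
$$|\hat\omega_t-\omega_t|\le C\varepsilon r_t^2+R\quad\text{for all }t\in I,\tag{3}$$
$$\ell(\hat\lambda)\le(1+C\varepsilon)\,\ell_*+8R,\tag{4}$$
$$\mathcal E(\tilde\lambda)\le\inf_{\lambda\in\Lambda}\Big\{(1+C\varepsilon)\,\mathcal E(\lambda)+\frac{3b}{\lambda}\Big\}\quad\text{for every }b\ge R.\tag{5}$$

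The rule $\hat\lambda$ does not involve $\sigma$, $d$ or $\eta$. Integrating over $\eta$ therefore also gives (4) in expectation. In (5), the term $b/\lambda$ is at most $\varepsilon\mathcal E(\lambda)$ whenever $\ell(\lambda)\ge b/\varepsilon$.

Formula (2) is a variant of the little bootstrap [17] and Monte Carlo SURE [18]. It differs in two ways. The refit holds $J(x_\lambda)$ fixed, rather than $\lambda$. Also, the prefactor is $\sqrt{1+1/\varepsilon}$, rather than $1/\sqrt\varepsilon$. The exact prefactor matters because $\omega_t$ can be much larger than $r_t^2$.

### No training data and no noise level

Let $H=\mathbb R^d$ and $\xi\sim N(0,\sigma^2\mathrm{Id})$, with $\sigma$ unknown. Simulate an independent $g\sim N(0,\mathrm{Id})$. For $v>0$ put
$$q(v)=\frac1{v^2d}\ \inf_{t\in I,\ 1/17\le\kappa\le1}\big\|vg-\kappa\big(y+vg-P_t(y+vg)\big)\big\|^2 .$$
This is the fraction of the injected noise that the residuals fail to explain. Let $\hat v$ be the largest $v\in2^{\mathbb Z}$ with $q(v)\ge1/2$. Set
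$$\hat\sigma^2=\frac{\hat v^2q(\hat v)}{1-q(\hat v)},\qquad
\hat\omega_t=\hat\sigma\sqrt{1+\hat\sigma^2/v_1^2}\;\big\langle g,\ P_t(y+v_1g)-P_ty\big\rangle,\tag{6}$$
where $v_1$ is the element of $2^{\mathbb Z}$ in $(\sqrt\varepsilon\hat\sigma/2,\sqrt\varepsilon\hat\sigma]$. If these quantities are undefined, choose them arbitrarily.

**Theorem 2.** Let $\varepsilon,\eta,L,R$ be as in Theorem 1, and assume $L\le\varepsilon^2d$. For every $A$, $J$, $\mu$ and $\sigma$, the following holds with probability at least $1-\eta$. If $\ell_*\le\varepsilon^2\sigma^2d$, then $\sigma/2\le\hat\sigma\le2\sigma$ and the estimates (6) satisfy (3), (4) and (5).

In particular, $b=4C_0\hat\sigma^2L/\varepsilon^2$ is admissible. Letting $\varepsilon\to0$ slowly enough, we get
$$\frac{\ell(\hat\lambda)}{\ell_*}\to1\ \text{ in probability whenever }\ \sigma^2\log d\ll\ell_*\ll\sigma^2d .$$
This is asymptotic optimality in the sense of Li for every convex regularizer. It covers the Lasso with any design and any number of features, total variation, trend filtering and the nuclear norm.

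### Non-Gaussian noise

**Theorem 3.** Let $\xi$ have any unknown law satisfying (C), and define
$$\hat\omega_t=\max_{z\in K_t}\Big\{\langle w,z-P_ty\rangle-\tfrac1{32}\|z-P_ty\|^2\Big\}.\tag{7}$$
Put $R=C_0\sigma^2\log(ed/\eta)$. With probability at least $1-\eta$, for every $b\ge R$,
$$\ell(\hat\lambda)\le C\ell_*+8R,\qquad \mathcal E(\tilde\lambda)\le\inf_{\lambda\in\Lambda}\{C\mathcal E(\lambda)+3b/\lambda\}.$$

The maximum in (7) is attained at $z=P_t(P_ty+16w)$. It is an offset complexity in the sense of [19], computed by a refit similar to that of [15].

### Lower bounds

**Theorem 4.** Let $A=\mathrm{Id}$ on $\mathbb R^d$ and $\Lambda=(0,\infty)$.

**(a) The logarithm is necessary.** Let $\xi\sim N(0,\mathrm{Id})$. For large $d$ there is a convex $J$ with the following property. For every estimator $\hat\mu$, even one that knows the noise law, there is $\mu$ such that, with probability at least $2/3$,
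$$\ell_*\le d^{-1/4}\quad\text{and}\quad\|\hat\mu-\mu\|^2\ge\tfrac1{70}\log d .$$

**(b) SURE and GCV can fail.** Let $\mu=0$ and $\xi\sim N(0,\mathrm{Id})$. For each $d$ there is a convex $J$ such that, with probability at least $0.99$, we have $\ell_*=0$ while every minimizer of SURE or GCV has $\ell\ge\|\xi\|^2/4$.

**(c) Theorem 2 needs a smallness condition.** Let $J=\frac12\|\cdot\|^2$ and $0<\theta<1$, and let the noise be white Gaussian. Suppose a possibly randomized rule sees only $y$ and has $\ell(\hat\lambda)=o_{\mathbb P}(d)$ when $\mu=0$ and $\sigma=1$. Then, for $\mu\sim N(0,\theta\,\mathrm{Id})$ and $\sigma^2=1-\theta$,
$$\ell_*/(\sigma^2d)\to\theta\quad\text{and}\quad\ell(\hat\lambda)/\ell_*\to1/(1-\theta)\quad\text{in probability.}$$

**(d) The constant in Theorem 3 cannot approach one.** Let $J=\|\cdot\|_1$ and let $d$ be large. For every rule $\hat\lambda(y,w)$ there are $\mu$ and a noise law with independent symmetric coordinates in $\{-1,0,1\}$ such that, with probability at least $1/3$, we have $\ell_*\le d/2$ and $\ell(\hat\lambda)\ge\ell_*+d/200$.

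### Two consequences

*Rates under a source condition.* Suppose, as in [1, Section 5], that $J(x)\ge J(x^\dagger)+\langle p,Ax-Ax^\dagger\rangle$ for some $p\in H$ and all $x$. Then (1) gives
$$\ell(\lambda)\le\lambda\mathcal E(\lambda)\le\|\xi-\lambda p\|\sqrt{\ell(\lambda)},$$
and hence $\mathcal E(\lambda)\le\|\xi-\lambda p\|^2/\lambda$. For $\Lambda=(0,\infty)$, inequality (5) yields $\mathcal E(\tilde\lambda)\le C\|p\|(\|\xi\|+\sqrt b)$.

For Gaussian noise put $\tau^2=\mathbb E\|\xi\|^2\ge\sigma^2\log(ed)$. Since $\mathbb Ee^{-s\|w\|^2}\le(1+2s\tau^2)^{-1/2}$, we have $\mathbb P(\|w\|^2\le\gamma\tau^2)\le e\sqrt\gamma$. So a multiple of $\|w\|^2$, with a factor depending only on $\varepsilon$ and $\eta$, is an admissible $b$ with probability $1-\eta$. One training pair thus attains, in probability, the rate $\|p\|\tau$ of [1, Corollaries 3 and 4] at every noise level.

*Several regularizers.* In (1), the term $\|\xi\|^2$ does not depend on $J$. One can therefore minimize the prediction criterion jointly over $M$ regularizers. The prediction bounds of Theorems 1 and 3 then hold against the best of all $M$ paths, with $\eta/M$ in place of $\eta$ inside the logarithm.

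## 3. Uniform estimates along nested convex sets

We first reduce the oracle inequalities to estimation of the optimism.

**Lemma 1.** Suppose $-ar_t^2-R\le\hat\omega_t-\omega_t\le a'r_t^2+R$ for all $t$, where $0\le a\le1/4$ and $a'\ge0$. Then, for $b\ge R$,
$$\ell(\hat\lambda)\le\frac{1+2a'}{1-2a}\ell_*+8R,\qquad
\mathcal E(\tilde\lambda)\le\inf_{\lambda\in\Lambda}\Big\{\frac{1+a'}{1-a}\mathcal E(\lambda)+\frac{3b}\lambda\Big\}.$$

*Proof.* By (1), the first criterion minus $\|\xi\|^2$ lies between $(1-2a)\ell(\lambda)-2R$ and $(1+2a')\ell(\lambda)+2R$. Since $\ell(\lambda)/\lambda\le\mathcal E(\lambda)$, the second criterion plus $J(x^\dagger)$ lies between $(1-a)\mathcal E(\lambda)$ and $(1+a')\mathcal E(\lambda)+2b/\lambda$. Compare each minimizer with an arbitrary $\lambda$. ∎

Let $S_t=K_t-\mu$, let $f_t$ be the projection onto $S_t$, and let $\Delta_t(z)=\|z-f_t(z)\|^2$. Thus $P_t(\mu+z)=\mu+f_t(z)$. Each $f_t$ is 1-Lipschitz, and $\Delta_t$ is nonincreasing in $t$. We use three elementary facts:
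$$\langle z,u\rangle\le\langle z,f_t(z)\rangle+\|f_t(z)\|\big(\|u\|-\|f_t(z)\|\big)\qquad(u\in S_t),\tag{8}$$
$$\|f_t(z)-f_{t'}(z)\|^2\le|\Delta_t(z)-\Delta_{t'}(z)|,\tag{9}$$
$$\|f_t(z)\|\le\|f_t(sz)\|\le s\|f_t(z)\|\qquad(s\ge1).\tag{10}$$

All three follow from $\langle z-f_t(z),u-f_t(z)\rangle\le0$ for $u\in S_t$. Cauchy–Schwarz gives (8). Taking $u=f_{t'}(z)$ with $t'\le t$ gives (9). For (10), write $f=f_t(z)$ and $f'=f_t(sz)$. Apply (8) to $(z,f')$ and to $(sz,f)$, multiply the first inequality by $s$, and add. The result is $(s\|f\|-\|f'\|)(\|f'\|-\|f\|)\ge0$.

In this section $L$ is any number with $L\ge\log(ed/\eta)$. Put
$$\beta=\sigma\sqrt L,\qquad h(r)=\sigma\sqrt{L+\log(1+r/\sigma)} .$$
For $0<\gamma\le1$ we have $\log(1+x)\le\log(1/\gamma)+1+\gamma^2x^2$, so
$$h(r)\le2\beta+\sigma\sqrt{\log(1/\gamma)}+\gamma r.\tag{11}$$
Dividing $\eta$ by an absolute constant changes only the constants below. We therefore intersect boundedly many events without further comment.

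Local widths, and concentration of the error for a single convex set, were studied in [20, 21]. The next three lemmas give control along a whole nested family, with no regularity in $t$.

**Lemma 2 (exchanging the noise).** Let $\xi'$ have the same law as $\xi$, with any dependence between them. With probability at least $1-\eta$, for every $t$ and $u\in S_t$ there is $u'\in S_t$ with
$$\|u'\|\le\|u\|+\sigma,\qquad\langle\xi',u'\rangle\ge\langle\xi,u\rangle-C(\|u\|+\sigma)\,h(\|u\|).$$
The same holds with $\xi$ and $\xi'$ exchanged.

*Proof.* Fix an integer $k\ge1$. For those $t$ for which the constraint set is nonempty, put
$$W_{t,k}(z)=\max\{\langle z,u\rangle:\ u\in S_t,\ \|u\|\le k\sigma\}.$$
The maximum exists by weak compactness. This function is convex and $k\sigma$-Lipschitz in $z$, and nondecreasing in $t$. Also $|W_{t,k}(z)|\le k\sigma\|z\|$, so $|\mathbb EW_{t,k}(\xi)|\le k\sigma^2\sqrt d$.

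Group the values of $t$ by the integer part of $\mathbb EW_{t,k}(\xi)/(k\sigma^2)$. There are at most $2\sqrt d+2$ groups. On each group, $\sup_tW_{t,k}$ and $\inf_tW_{t,k}$ are pointwise limits along monotone sequences of parameters. Both are therefore convex and $k\sigma$-Lipschitz. By dominated convergence, their means differ by at most $k\sigma^2$.

Apply (C) to these two functions, at $\xi$ and at $\xi'$, with $\nu=C(L+\log k)$. A union bound over all groups and all $k$ gives, with probability at least $1-\eta$,
$$|W_{t,k}(\xi)-W_{t,k}(\xi')|\le Ck\sigma^2\sqrt{L+\log k}\quad\text{for all }t,k.$$
Given $u$, take $k=\lfloor\|u\|/\sigma\rfloor+1$ and let $u'$ attain $W_{t,k}(\xi')$. ∎

**Lemma 3 (independent noise).** Let $w$ have the law of $\xi$. Let $z$ be independent of $w$, with $\mathbb E\|z\|^2\le2\sigma^2d$. With probability at least $1-\eta$,
$$|\langle w,f_t(z)\rangle|\le C(\|f_t(z)\|+\sigma)\,h(\|f_t(z)\|)\quad\text{for all }t.$$

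*Proof.* Condition on $z$ and group the values of $t$ by $j=\lfloor d\,\Delta_t(z)/\sigma^2\rfloor$. From each nonempty group choose one vector $u_j=f_{t_j}(z)$. By (9), $\|f_t(z)-u_j\|\le\sigma/\sqrt d$ throughout the group.

By (C) and a union bound, with probability at least $1-\eta/2$,
$$\|w\|\le C\beta\sqrt d,\qquad|\langle w,u_j\rangle|\le C\sigma\|u_j\|\sqrt{L+\log(1+j)}\quad\text{for all }j.$$
Hence, on group $j$,
$$|\langle w,f_t(z)\rangle|\le C(\|f_t(z)\|+\sigma)\,\sigma\sqrt{L+\log(1+j)}.$$
By Markov's inequality, $\|z\|^2\le4\sigma^2d/\eta$ with probability at least $1-\eta/2$. Since $j\le d(\|z\|+\|f_t(z)\|)^2/\sigma^2$, we then have $\sigma\sqrt{L+\log(1+j)}\le Ch(\|f_t(z)\|)$. ∎

**Lemma 4 (concentration of the whole error curve).** Let $\xi$ be Gaussian, and let $\xi'$ have the same law, with any dependence between them. With probability at least $1-\eta$,
$$\big|\,\|f_t(\xi')\|-r_t\big|\le Ch(r_t)\quad\text{for all }t.$$

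*Proof.* Group the values of $t$ by $j=\lfloor\mathbb E\Delta_t(\xi)/\sigma^2\rfloor$. Choose $t_j$ in each nonempty group $G_j$, and put
$$V_j(z)=\sup_{t\in G_j}\|f_t(z)-f_{t_j}(z)\|.$$
By (9), $V_j^2\le\sup_{G_j}\Delta_t-\inf_{G_j}\Delta_t$. Since $\Delta_t$ is monotone in $t$, monotone convergence gives $\mathbb EV_j(\xi)^2\le\sigma^2$. As a supremum of 2-Lipschitz functions that is finite somewhere, $V_j$ is finite and 2-Lipschitz.

Apply Gaussian concentration to $V_j$ and to $\|f_{t_j}(\cdot)\|$, at $\xi$ and at $\xi'$, with $\nu=C(L+\log(1+j))$. With probability at least $1-\eta$,
$$\big|\,\|f_t(\xi')\|-\|f_t(\xi)\|\,\big|\le C\sigma\sqrt{L+\log(1+j)}\quad\text{for all $j$ and all }t\in G_j.$$
Finally, $\sqrt{\Delta_t(\xi)}\le\|\xi\|+\operatorname{dist}(0,S_t)$. Therefore $\sigma\sqrt j\le\sigma\sqrt d+\operatorname{dist}(0,S_t)\le\sigma\sqrt d+r_t$, and the right side above is at most $Ch(r_t)$. ∎

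## 4. Proofs of Theorems 1 and 3

### Proof of Theorem 1

We prove (3) for every $0<\varepsilon\le1$. Lemma 1 then gives (4) and (5) for $\varepsilon\le\varepsilon_0$.

Put $\alpha=\sqrt\varepsilon$ and $s=\sqrt{1+\alpha^2}$. As in Gaussian sample splitting (see [14]), the vectors
$$\xi'=(\xi+\alpha w)/s,\qquad\zeta=(w-\alpha\xi)/s$$
are independent, and each has the law of $\xi$. Moreover, $y+\alpha w=\mu+s\xi'$ and $(s/\alpha)w=\xi'+\zeta/\alpha$.

Work on the events of Lemmas 2 and 4 for $(\xi,\xi')$, and of Lemma 3 for the pairs $(w,\xi)$ and $(\zeta,s\xi')$. Fix any $t$ and write
$$f=f_t(\xi),\qquad f'=f_t(s\xi'),\qquad r=\|f\|,\qquad\rho=\|f'\|.$$
Then
$$\hat\omega_t-\omega_t=\big(\langle\xi',f'\rangle-\langle\xi,f\rangle\big)+\frac1\alpha\langle\zeta,f'\rangle-\frac s\alpha\langle w,f\rangle.\tag{12}$$

Since $L\ge\log(1/\varepsilon)$, inequality (11) with $\gamma=\alpha^3$ gives $h(x)\le C\beta+\alpha^3x$. By Lemma 4 and (10),
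$$|\rho-r|\le C(\alpha^2r+\beta).\tag{13}$$
Consequently, both $(r+\sigma)h(r)$ and $(\rho+\sigma)h(\rho)$ are at most $CB$, where
$$B=(r+\beta)(\beta+\alpha^3r).$$
By Lemma 3, the last two terms of (12) are at most $CB/\alpha$ in absolute value.

For the first term, Lemma 2 applied to $f'$ gives $u\in S_t$ with $\|u\|\le\rho+\sigma$ and $\langle\xi',f'\rangle\le\langle\xi,u\rangle+CB$. By (8),
$$\langle\xi',f'\rangle\le\langle\xi,f\rangle+r(|\rho-r|+\sigma)+CB.$$
In the other direction, apply Lemma 2 to $f$ and then (8) with $z=s\xi'$. This gives
$$\langle\xi,f\rangle\le\langle\xi',f'\rangle+\rho(|\rho-r|+\sigma)+CB.$$
Together with (13), these bounds yield
$$|\hat\omega_t-\omega_t|\le C(r+\beta)(\alpha^2r+\beta/\alpha)\le C(\alpha^2r^2+\beta^2/\alpha^4),$$
which is (3). ∎

### Proof of Theorem 3

Take $L=\log(ed/\eta)$. Work on the events of Lemma 2 with $\xi'=w$ and of Lemma 3 with $z=\xi$. By (11), with $\gamma$ a small absolute constant, their error terms at radius $x$ are at most $x^2/128+C\beta^2$.

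Fix $t$, and write $f=f_t(\xi)$ and $r=\|f\|$. Then
$$\hat\omega_t=\max_{u\in S_t}\Big\{\langle w,u\rangle-\tfrac1{32}\|u-f\|^2\Big\}-\langle w,f\rangle,\qquad|\langle w,f\rangle|\le\frac{r^2}{128}+C\beta^2 .$$

*Lower bound.* Lemma 2 applied to $f$ gives $u\in S_t$ with $\|u\|\le r+\sigma$ and $\langle w,u\rangle\ge\omega_t-r^2/128-C\beta^2$. Also $\|u-f\|^2\le(2r+\sigma)^2\le5r^2+5\sigma^2$. Hence
$$\hat\omega_t\ge\omega_t-r^2/4-C\beta^2.$$

*Upper bound.* Let $u\in S_t$ be arbitrary and put $\rho=\|u\|$. Lemma 2 in the other direction, followed by (8), gives
$$\langle w,u\rangle\le\omega_t+r(\rho+\sigma)+\rho^2/128+C\beta^2.$$
We have $\|u-f\|^2/32\ge\rho^2/64-r^2/32$ and $r\rho-\rho^2/128\le32r^2$. Therefore $\hat\omega_t\le\omega_t+C(r^2+\beta^2)$.

Lemma 1 with $a=1/4$ and $a'=C$ completes the proof. ∎

## 5. Proof of Theorem 2

Let $r_*=\inf_tr_t$, so that $r_*^2\le\ell_*$, and put
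$$\delta=\frac{r_*^2}{\sigma^2d}+\sqrt{L/d}.$$
We intersect boundedly many events, none of which involves conditioning on $\ell_*$. On their intersection we assume $\ell_*\le\varepsilon^2\sigma^2d$, so that $\delta\le2\varepsilon_0$. We take $\varepsilon_0$ small.

By (C), each of the boundedly many standard Gaussian vectors $Z\in\mathbb R^d$ used below satisfies $|\,\|Z\|^2/d-1|\le C\sqrt{L/d}$. In particular, $\|\xi\|\le2\sigma\sqrt d$.

**Step 1: moderate $v$.** Let $v$ be one of the five elements of $2^{\mathbb Z}$ in $(\sigma/4,8\sigma]$. Put
$$z=\xi+vg,\qquad\theta=\frac{v^2}{\sigma^2+v^2}\in\Big[\frac1{17},\frac{64}{65}\Big],\qquad\chi=vg-\theta z.$$
Then $\chi$ is independent of $z$. It is white Gaussian noise of variance $v^2(1-\theta)\le\sigma^2$. With $e_t=z-f_t(z)$, the vector in the definition of $q(v)$ equals $\chi+p$, where $p=\theta z-\kappa e_t$. We claim that, for all $t$ and $\kappa$,
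$$2|\langle\chi,p\rangle|\le\|p\|^2+C\beta^2.\tag{14}$$

If $\|p\|\ge2\|\chi\|$, this is Cauchy–Schwarz. Otherwise, $\|e_t\|\le17(\|z\|+2\|\chi\|)\le C_1\sigma\sqrt d$. The set of vectors $p$ arising from $t$ with $\|e_t\|\le C_1\sigma\sqrt d$ depends only on $z$. Group its elements by $\lfloor d\|e_t\|^2/\sigma^2\rfloor$ and $\lfloor d\kappa\rfloor$. There are at most $Cd^3$ groups, and by (9) each has diameter at most $C\sigma/\sqrt d$. A union bound over one representative per group, conditionally on $z$, together with $\|\chi\|\le2\sigma\sqrt d$, gives $|\langle\chi,p\rangle|\le C\beta(\|p\|+\sigma)$ on this set. This proves (14).

It follows that
$$\|\chi\|^2-C\beta^2\le\|\chi+p\|^2\le\|\chi\|^2+2\|p\|^2+C\beta^2.$$
For $\kappa=\theta$ we have $p=\theta f_t(z)$. Moreover, $z=s\xi'$ with $1\le s\le9$ and $\xi'$ distributed as $\xi$. By (10), Lemma 4 and (11), $\|f_t(z)\|\le C(r_t+\beta)$ for all $t$. Taking infima, we obtain
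$$|q(v)-(1-\theta)|\le C\delta.\tag{15}$$

**Step 2: large $v$.** Let $v>8\sigma$ and take $\kappa=1$. The vector in the definition of $q(v)$ is then $f_t(\xi+vg)-\xi$. By the Lipschitz property and (10), its norm is at most $2\|\xi\|+(v/\sigma)\|f_t(\sigma g)\|$. One application of Lemma 4, with $\xi'=\sigma g$, gives
$$\sqrt{q(v)}\le\frac{4\sigma}v+\frac{C(r_*+\beta)}{\sigma\sqrt d}\le\frac12+C\varepsilon_0<\frac1{\sqrt2}\quad\text{for all }v>8\sigma .$$

**Step 3: the noise level.** The smallest value in Step 1 satisfies $v\le\sigma/2$. For this value $1-\theta\ge4/5$, so $q(v)\ge1/2$. By Step 2, $\hat v$ is therefore one of the five values of Step 1. For each of them $\sigma^2=v^2(1-\theta)/\theta$, with $\theta$ bounded away from $0$ and $1$. Hence (15) gives
$$|\hat\sigma/\sigma-1|\le C\delta\le1/2 .$$

**Step 4: the optimism.** Now $v_1$ is one of the three elements $v$ of $2^{\mathbb Z}$ in $(\sqrt\varepsilon\sigma/4,2\sqrt\varepsilon\sigma]$. For each of these deterministic values, apply (3) with $w=\sigma g$ and with $v^2/\sigma^2\in[\varepsilon/16,4\varepsilon]$ in place of $\varepsilon$. Let $\omega_t^\circ$ be the resulting estimate (2) for $v=v_1$.

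This estimate is (6) with $\sigma$ in place of $\hat\sigma$ in the prefactor. So $\hat\omega_t=(1+O(\delta))\,\omega_t^\circ$, and
$$|\hat\omega_t-\omega_t|\le C(\varepsilon r_t^2+\beta^2/\varepsilon^2)+C\delta|\omega_t|.$$
For the last term,
$$\delta|\omega_t|\le2\delta\sigma\sqrt d\,r_t\le\varepsilon r_t^2+\frac{\delta^2\sigma^2d}{\varepsilon},\qquad
\delta^2\sigma^2d\le\frac{2r_*^4}{\sigma^2d}+2\beta^2\le2\varepsilon^2r_t^2+2\beta^2 .$$
This proves (3), after enlarging the absolute constants. Lemma 1 gives (4) and (5). ∎

## 6. Proof of Theorem 4

**(a)** Put $N=\lfloor d^{1/8}\rfloor$, $a=d^{-1/4}$ and $\rho^2=\frac14\log N$. Let $\mu_i$ be $\rho$ times the $i$-th coordinate vector, for $i\le N$. Let $J$ be the convex conjugate of the finite convex function
$$\phi(p)=\max_{1\le i\le N}\big\{\langle p,\mu_i\rangle+ai\|p\|-i^2\big\}.$$
Suppose $y=\mu_j+\xi$, and set
$$n=\frac{\xi}{\|\xi\|},\qquad x=\mu_j+ajn,\qquad p=\frac{2j}{a}n,\qquad\lambda=\frac{a(\|\xi\|-aj)}{2j}.$$
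Then $y-x=\lambda p$. With probability tending to one, uniformly in $j$, we have $\lambda>0$ and
$$\max_i|\langle p,\mu_i\rangle|\le\frac{2N\rho\|\xi\|_\infty}{a\|\xi\|}=O(d^{-1/8}\log d)<\tfrac12 .$$
The $i$-th term of $\phi(p)$ equals $\langle p,\mu_i\rangle+j^2-(i-j)^2$, so the maximum is attained at $i=j$. Hence $x\in\partial\phi(p)$, that is, $p\in\partial J(x)$. It follows that $x=x_\lambda$ and $\ell_*\le(aN)^2\le d^{-1/4}$.

The laws $N(\mu_i,\mathrm{Id})$ have pairwise Kullback–Leibler divergence $\frac14\log N$. By Fano's inequality, the $\mu_i$ nearest to $\hat\mu$ is wrong with probability at least $3/4-o(1)$ under some $\mu_j$. When it is wrong, $\|\hat\mu-\mu_j\|^2\ge\rho^2/2$, which is at least $\frac1{70}\log d$ for large $d$.

**(b)** Let $\mathrm{df}$ be the divergence of $y\mapsto x_\lambda$, with any value in $[0,d]$ at points of nondifferentiability. Up to constants, the two criteria are
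$$\|y-x_\lambda\|^2+2\,\mathrm{df}\qquad\text{and}\qquad\|y-x_\lambda\|^2/(1-\mathrm{df}/d)^2 .$$
Both are at least $\|y-x_\lambda\|^2$, with equality when $\mathrm{df}=0$.

Let $J(x)=\sum_i\varphi(x_i)$, where $\varphi$ is the piecewise linear interpolant of $x^2/2$ on the grid $m\mathbb Z$. Then $x_\lambda=0$ for large $\lambda$, so $\ell_*=0$. Since $\partial\varphi(km)=[(k-\frac12)m,(k+\frac12)m]$, the $i$-th coordinate of $x_\lambda$ is locally constant in $y$, and equal to $km$, whenever
$$\Big|\frac{y_i}{m(1+\lambda)}-k\Big|<\frac{\lambda}{2(1+\lambda)}.$$
For $\lambda\in[1/4,1/3]$, the right side is at least $1/10$.

Fix $y\neq0$. By almost periodicity of linear flows on the torus, the set of $\theta\in\mathbb R$ with $\operatorname{dist}(\theta y_i,\mathbb Z)<1/10$ for all $i$ has bounded gaps. For every sufficiently small $m$, it therefore contains $1/(m(1+\lambda))$ for some $\lambda\in[1/4,1/3]$. At this $\lambda$,
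$$\mathrm{df}=0,\qquad\|y-x_\lambda\|\le\|y\|/4+m\sqrt d\le\|y\|/2 .$$
Choose a deterministic $m$ for which this happens with probability at least $0.99$. Every minimizer of either criterion then has residual norm at most $\|y\|/2$, and so $\|x_\lambda\|\ge\|y\|/2$.

**(c)** Here $x_\lambda=\kappa y$ with $\kappa=1/(1+\lambda)$. In both models $y\sim N(0,\mathrm{Id})$. The hypothesis forces $\hat\kappa\to0$ in probability in the first model, and hence also in the second. In the second model, the law of large numbers gives
$$\|\kappa y-\mu\|^2/d\to(\kappa-\theta)^2+\theta(1-\theta)$$
uniformly in $\kappa\in[0,1]$. Thus $\ell_*/d\to\theta(1-\theta)$ and $\ell(\hat\lambda)/d\to\theta$.

**(d)** Let $U_i$ be uniform on $\{-1,1\}$. Let $V_i$ take the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. All these variables are independent. Consider two random problems.

- *Problem I.* Set $\mu_i=U_i$ and $\xi_i=V_i$.
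- *Problem II.* Toss a fair coin for each coordinate. On heads, that coordinate is noiseless and $\mu_i=U_i+V_i$. On tails, $\mu_i=V_i$ and $\xi_i=U_i$.

Conditionally on $\mu$ and the coins, each problem has a noise law of the required form, and $w$ is an independent draw from that law. In both problems $y_i=U_i+V_i$, and $w_i$ is independent of $y_i$ and has the law of $V_i$. The pairs $(y_i,w_i)$ are independent over $i$. So $\hat\lambda$ has the same distribution in both problems.

The estimator $x_\lambda$ is soft thresholding. The coordinate losses are bounded, uniformly Lipschitz in $\lambda$, and constant for $\lambda\ge2$. Hence $\ell(\lambda)/d$ converges to its mean uniformly in $\lambda$, in probability. For $\lambda\le1$ this mean is $\mathbb E(\xi_1-\lambda\operatorname{sgn}y_1)^2$, which equals
$$\tfrac5{12}+\tfrac34\big(\lambda-\tfrac13\big)^2\ \text{ in Problem I},\qquad\tfrac5{16}+\tfrac34\big(\lambda-\tfrac12\big)^2\ \text{ in Problem II}.$$
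For $\lambda\ge1$ both means are nondecreasing. Indeed, only coordinates with $|y_i|=2$ still change, and $\mathbb E[\mu_i\mid y_i=2]\ge1\ge(2-\lambda)_+$.

One of the events $\{\hat\lambda\ge5/12\}$ and $\{\hat\lambda\le5/12\}$ has probability at least $1/2$. On the first, the limiting excess in Problem I is at least $1/192$. On the second, the same holds in Problem II. Averaging over $\mu$ and the coins yields a deterministic signal and noise law as claimed. ∎

## 7. Scope

No analogue of (4) holds for the norm error $\|x_\lambda-x^\dagger\|$ without assumptions on $A$ and $J$. Take $A(x_1,x_2)=x_1$, $J(x)=\frac12x_1^2+(x_2-Mx_1)^2$ and noiseless data $y=1$. Then $x_\lambda=(1,M)/(1+\lambda)$. The signals $(1,0)$ and $(1,M)$ give the same data, and each lies within distance $1$ of this path. Yet every estimate is at distance at least $M/2$ from one of them.

Theorem 4(a) shows that the remainder $\sigma^2\log d$ is optimal for each fixed $\varepsilon$. I do not know whether the factor $\varepsilon^{-2}$ can be improved to the $\varepsilon^{-1}$ implied by Kneip's bound for linear smoothers.

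Condition (C) is stronger than the second-moment assumption of [1], and the nonlinear forward operators considered there are not covered here.

## References

1. J. Chirinos-Rodríguez, E. De Vito, C. Molinari, L. Rosasco, S. Villa. On learning the optimal regularization parameter in inverse problems. *Inverse Problems* 40 (2024), 125004. arXiv:2311.15845.
2. K.-C. Li. Asymptotic optimality of $C_L$ and generalized cross-validation in ridge regression with application to spline smoothing. *Ann. Statist.* 14 (1986).
3. A. Kneip. Ordered linear smoothers. *Ann. Statist.* 22 (1994).
4. P. C. Bellec, D. Yang. The cost-free nature of optimally tuning Tikhonov regularizers and other ordered smoothers. arXiv:1905.12517.
5. S. Arlot, F. Bach. Data-driven calibration of linear estimators with minimal penalties. arXiv:0909.1884.
6. Y. Golubev. Adaptive spectral regularizations of high dimensional linear models. arXiv:1112.5890.
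7. P. C. Bellec, C.-H. Zhang. Second order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* 49 (2021).
8. *Assumption-lean shrinkage and model averaging for spatial parameters.* arXiv:2606.12324.
9. A. Chaudhuri, Sabyasachi Chatterjee. A cross validation framework for signal denoising with applications to trend filtering, dyadic CART and beyond. arXiv:2201.02654.
10. D. Chetverikov, Z. Liao, V. Chernozhukov. On cross-validated Lasso in high dimensions. *Ann. Statist.* 49 (2021).
11. L. Miolane, A. Montanari. The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning. *Ann. Statist.* 49 (2021).
12. B. Jin, D. A. Lorenz. Heuristic parameter-choice rules for convex variational regularization based on error estimates. arXiv:1001.5346.
13. S. Kindermann, K. Raik. Convergence of heuristic parameter choice rules for convex Tikhonov regularisation. arXiv:1905.06828.
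14. N. L. Oliveira, J. Lei, R. J. Tibshirani. Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. arXiv:2111.09447.
15. M. J. Wainwright. Wild refitting for black box prediction. arXiv:2506.21460.
16. M. Ledoux. *The Concentration of Measure Phenomenon.* AMS, 2001.
17. L. Breiman. The little bootstrap and other methods for dimensionality selection in regression: X-fixed prediction error. *J. Amer. Statist. Assoc.* 87 (1992).
18. S. Ramani, T. Blu, M. Unser. Monte-Carlo SURE: a black-box optimization of regularization parameters for general denoising algorithms. *IEEE Trans. Image Process.* 17 (2008).
19. T. Liang, A. Rakhlin, K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. *COLT*, 2015.
20. Sourav Chatterjee. A new perspective on least squares under convex constraint. *Ann. Statist.* 42 (2014).
21. S. van de Geer, M. J. Wainwright. On concentration for (regularized) empirical risk minimization. *Sankhyā A* 79 (2017).
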